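\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\bd}{\mathbf d}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Random Regular Graphs with a\\ Given Group of Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
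We study the probability that a large regular graph admitting a finite group $G$ has no further automorphisms. For unrestricted graphs, Cameron proved in 1980 that this probability converges to a rational number. We prove the same for $d$-regular graphs, for every $d\ge3$ and every $G$, and express the limit as a ratio of two finite sums. For connected cubic graphs we prove it when $G$ is a $2$-group. Finally, we construct infinitely many groups for which Cameron's theorem fails in the class of connected cubic graphs. One of them has order $180$: the probability tends to $1$ along the orders divisible by $90$, and to $2/3$ along all other possible orders.
\end{abstract}

\section{Introduction}
A classical theorem of Frucht~\cite{Frucht39} states that every finite group is the automorphism group of a finite graph. On the other hand, Erd\H os and R\'enyi~\cite{ER} showed that almost all finite graphs are \emph{asymmetric}, i.e., have no automorphism besides the identity. One may therefore ask whether a large graph that is required to have a certain amount of symmetry usually has any more than that.

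We say that a graph $\Gamma$ \emph{admits} a finite group $G$ if $\Aut(\Gamma)$ has a subgroup isomorphic to $G$. For a class $\cC$ of graphs, let $\cC_n(G)$ be the set of isomorphism classes of $n$-vertex members of $\cC$ that admit $G$. If this set is non-empty, put
\[
 a_n(\cC,G):=\frac{|\{\Gamma\in\cC_n(G)\mid \Aut(\Gamma)\cong G\}|}{|\cC_n(G)|}.
\]

\begin{theorem}[Cameron~\cite{Cameron80}]\label{thm:cameron}
If $\cC$ is the class of all finite graphs, then for every finite group $G$ the sequence $a_n(\cC,G)$ converges to a rational number.
\end{theorem}

Somewhat surprisingly, the limit need not be $1$; its values for metabelian groups are even dense in $[0,1]$. The reason is that the cheapest way to admit $G$ is \emph{local}: the group moves a bounded number of vertices, and the small configuration that it moves may have additional symmetries. Ahlman and Koponen~\cite{AK} and Koponen~\cite{Koponen} have extended this analysis to finite relational structures.

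Both classical theorems have counterparts for regular graphs. Every finite group is the automorphism group of a connected $d$-regular graph, by Frucht~\cite{Frucht49} for $d=3$ and by Sabidussi~\cite{Sabidussi} for all $d\ge3$. Almost all $d$-regular graphs are asymmetric, by Bollob\'as~\cite{Bollobas82} and by McKay and Wormald~\cite{MW}. In the present article we ask whether Theorem~\ref{thm:cameron} has such a counterpart, too. We recall this question being raised by Cameron~\cite{CameronSurvey}, although we have not been able to check his wording, and we know of no earlier answer for any valency.

\subsection{Our Results}
Let $\cR^d$ be the class of finite $d$-regular graphs, and let $\cR^{d,\mathrm{conn}}$ be the class of its connected members. Limits are taken along those $n$ for which $a_n$ is defined.

\begin{theorem}\label{thm:regular}
For every $d\ge3$ and every finite group $G$, the sequence $a_n(\cR^d,G)$ converges to a rational number. If $G$ is a $2$-group, then the same holds for $a_n(\cR^{3,\mathrm{conn}},G)$.
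\end{theorem}

A disconnected graph can realize any group on a few small components. In a connected cubic graph, however, an automorphism of odd order that fixes an edge is the identity. So a group that is not a $2$-group has to act globally, and this changes the answer.

For a prime $p\equiv1\pmod4$, let $T$ be the ring $\F_9\times\F_p$, choose $i\in T$ with $i^2=-1$, and let
\begin{equation}\label{eq:group}
 G_p:=\{y\mapsto uy+x\mid u\in\{\pm1,\pm i\},\ x\in T\}\le\Sym(T).
\end{equation}
This is a metabelian group of order $36p$.

\begin{theorem}\label{thm:nonconv}
The order of a connected cubic graph that admits $G_p$ is divisible by $6p$, and all sufficiently large multiples of $6p$ occur. We have
\[
 a_n(\cR^{3,\mathrm{conn}},G_p)\longrightarrow
 \begin{cases}
 1&\text{along } n\equiv0\pmod{18p},\\
 2/3&\text{along } n\equiv6p,\ 12p\pmod{18p}.
 \end{cases}
\]
In particular, Theorem~\ref{thm:cameron} fails for connected cubic graphs.
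\end{theorem}

A typical graph in Theorem~\ref{thm:nonconv} consists of $9p$ copies of one large asymmetric graph, joined by a graph of bounded size. The residue of $n$ decides which joining graphs are optimal. Theorem~\ref{thm:count} gives the asymptotic enumeration, and Remark~\ref{rem:labelled} treats labelled graphs.

\subsection{Connection with Limit Laws}
The proof of Theorem~\ref{thm:regular} follows Cameron's plan: first bound the number of moved vertices, and then solve a finite optimization problem. For Theorem~\ref{thm:nonconv} we count graphs together with a colouring, show that the count concentrates on finitely many optimal templates, and then recover the colouring from the graph up to an automorphism of the template. Bodirsky and Jahel~\cite{BJ} use this technique to show that digraphs with a homomorphism to a fixed digraph can fail first-order convergence. There the residue of $n$ changes the relative weights of the optimal templates; here it changes the templates themselves.

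\section{Preliminaries}
Graphs are finite and simple unless they are called multigraphs. We write $v(F)$ and $e(F)$ for the numbers of vertices and edges of $F$. An \emph{arc} is an ordered pair of adjacent vertices, and a \emph{leaf} is a vertex of degree one. The \emph{support} $\supp$ of a permutation, or of a permutation group, is the set of points that it moves.

\subsection{Asymptotic Notation}
We write $f\sim g$ if $f/g\to1$, and ``a.a.s.'' for ``with probability tending to one''. The letter $C$ denotes positive constants that depend only on the fixed parameters and may change between occurrences. For even $D$ we put $(D-1)!!:=(D-1)(D-3)\cdots1$, with $(-1)!!:=1$.

\subsection{Almost regular degree sequences}
Fix $d\ge3$ and $k\ge0$. Call $\bd=(d_1,\dots,d_n)$ \emph{almost regular} if $1\le d_v\le d$ for all $v$, at most $k$ entries differ from $d$, and $D:=\sum_vd_v$ is even. Let $g(\bd)$ be the number of graphs on $\{1,\dots,n\}$ with these degrees.

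\begin{theorem}[Bender and Canfield~\cite{BC}; see also~\cite{Bollobas80}]\label{thm:BC}
Uniformly over almost regular sequences,
\[
 g(\bd)\sim e^{-(d^2-1)/4}\,\frac{(D-1)!!}{\prod_vd_v!}.
\]
\end{theorem}

Equivalently, give each vertex $v$ a set of $d_v$ points and pair all $D$ points uniformly at random. The resulting multigraph is simple with probability tending to $e^{-(d^2-1)/4}$, and conditioned on this event it is uniform.

The first two parts of the next lemma are standard. The third is a quantitative form of the first-moment arguments in~\cite{Bollobas82,MW}. We include the proofs.

\begin{lemma}\label{lem:random}
Let $\Gamma$ be a uniformly random graph with an almost regular degree sequence of sufficiently large length $n$.
\begin{enumerate}
\item Every graph $J$ on a subset of $\{1,\dots,n\}$ satisfies $\Pr(J\subseteq\Gamma)\le(C/n)^{e(J)}$.
\item $\Gamma$ is a.a.s.\ connected.
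\item For every $s\ge2$ we have $\sum_{|\supp\sigma|=s}\Pr(\sigma\in\Aut(\Gamma))\le(Cn^{-1/4})^s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $m=e(J)$. There are at most $d^{2m}$ ways to realize $J$ by disjoint pairs of points, and each has probability $1/((D-1)(D-3)\cdots(D-2m+1))$. The geometric mean of these $m$ factors is at least that of all factors of $(D-1)!!$, hence at least $D/6$. Now condition on simplicity.

(2) If $\Gamma$ is disconnected, then some union of components has degree sum $2t$ with $1\le t\le D/4$. Put $\alpha=2t/D$ and let $h$ be the binary entropy function. We use the usual entropy bounds for binomial coefficients; see~\cite[Lemma~17.5.1]{CT} for the lower bound. The points of a given vertex set with degree sum $2t$ are paired among themselves with probability
\[
 \binom{D/2}{t}\Big/\binom{D}{2t}\le\binom{D/2}{t}^{-1}\le\sqrt{8t}\;2^{-h(\alpha)D/2}.
\]
Such a set contains at most $\alpha D/d$ of the at most $D/d$ vertices of degree $d$. So there are at most $2^k2^{h(\alpha)D/3}$ such sets. The total probability is at most $C\sum_t\sqrt t\,(2t/D)^{t/3}$, which tends to zero by dominated convergence.

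(3) Only degree-preserving permutations $\sigma$ contribute. Call a non-trivial cycle of $\sigma$ \emph{full} if its vertices have degree $d$. Suppose that there are $r$ full cycles, containing $s'\ge s-k$ vertices in total. At most $2^{s'}(s')^{s'-r}$ permutations of $s'$ points have $r$ cycles. Hence, for given $s'$ and $r$, the number of choices for $\sigma$ is at most
\begin{equation}\label{eq:perms}
 k!\binom n{s'}2^{s'}(s')^{s'-r}\le C^sn^{s'}s^{-r}.
\end{equation}

Suppose that $\sigma\in\Aut(\Gamma)$, and let $J$ consist of the edges that meet $\supp\sigma$. Choose one vertex from each non-trivial cycle. At the chosen vertex of a cycle of length $\ell$, let $b$ count the edges to fixed points of $\sigma$, let $\delta\in\{0,1\}$ count the edges whose ends are exchanged by a power of $\sigma$, and let $a$ count the remaining edges. Summing over the non-trivial cycles, we have
\[
 e(J)=\sum\ell\,(a/2+\delta/2+b).
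\]
There are at most $C^s$ choices for all the numbers $a,b,\delta$. The edges counted by $\delta$ are then determined, and those counted by $b$ can be chosen in at most $n^{\sum b}$ ways. Each $\langle\sigma\rangle$-orbit of the remaining edges yields two distinct orbits of arcs, and each of these contains an arc leaving a chosen vertex. So there are at most $\sum a/2$ such edge orbits, and they can be chosen in at most $C^ss^{\sum a/2}$ ways.

Write $s=n^\theta$ with $0\le\theta\le1$. By (1), $\Pr(\sigma\in\Aut(\Gamma))$ is at most $C^s$ times the largest value of $n^{\sum\varepsilon}$, where
\[
 \varepsilon:=\theta a/2+b-\ell\,(a/2+\delta/2+b).
\]
For every cycle, $\theta\le1$ gives $\varepsilon\le-(\ell-1)(a+b+\delta)/2\le-\ell/4$. For a full cycle, the quantity $\varepsilon+\ell-\theta$ is affine in $\theta$. It is at most $(\ell-1)(1-d/2)$ at $\theta=1$, and at most $\ell(1-d/2)$ at $\theta=0$. So it is at most $-\ell/4$ throughout. Thus,
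\[
 \Pr(\sigma\in\Aut(\Gamma))\le C^sn^{-s/4}n^{-s'}s^r.
\]
Multiply by~\eqref{eq:perms} and sum over $s'$ and $r$.
\end{proof}

\begin{corollary}\label{cor:tail}
For every fixed $s\ge1$, the graph $\Gamma$ from Lemma~\ref{lem:random} satisfies
\[
 \E\bigl[\,|\Aut(\Gamma)|\cdot\mathbf 1_{|\supp\Aut(\Gamma)|\ge s}\bigr]=O(n^{-s/16}).
\]
\end{corollary}
\begin{proof}
Each vertex of $S=\supp\Aut(\Gamma)$ is moved by at least half of the automorphisms. So at least a third of the automorphisms move at least $|S|/4$ vertices. Now sum Lemma~\ref{lem:random}(3) over all support sizes that are at least $s/4$.
\end{proof}

\section{Local Symmetry}\label{sect:local}
In this section we prove Theorem~\ref{thm:regular}. We first describe the bounded configurations that can carry the automorphisms of a $d$-regular graph, and then compare their frequencies.

\subsection{Germs}
\begin{definition}
Let $F$ be a graph whose degrees lie between $1$ and $d$, and let $A(F)$ be the group of those automorphisms of $F$ that fix all vertices of degree less than $d$. We call $F$ a \emph{germ} if every edge has an end that is moved by $A(F)$. A germ is \emph{open} if none of its components is $d$-regular. Its \emph{excess} is $x(F):=e(F)-v(F)$.
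\end{definition}

The graph without vertices is an open germ. For a $d$-regular graph $\Gamma$, let $F(\Gamma)$ be the subgraph formed by the edges that meet $\supp\Aut(\Gamma)$.

\begin{lemma}\label{lem:germs}
Let $\Gamma$ be $d$-regular.
\begin{enumerate}
\item $F(\Gamma)$ is a germ, $A(F(\Gamma))\cong\Aut(\Gamma)$, and every germ contained in $\Gamma$ is contained in $F(\Gamma)$.
\item Up to isomorphism there are only finitely many germs of each excess, and the excess is never negative.
\item If $F\subsetneq F'$ are germs, then $x(F)<x(F')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $F\subseteq\Gamma$, then all edges of $\Gamma$ at a vertex moved by $A(F)$ belong to $F$. So every element of $A(F)$ extends by the identity to an automorphism of $\Gamma$. Conversely, every automorphism of $\Gamma$ restricts to an element of $A(F(\Gamma))$ and is determined by this restriction. The three claims follow.

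(2) A vertex of a germ $F$ that is fixed by $A(F)$ has a moved neighbour, and is adjacent to the whole orbit of that neighbour. So all degrees are at least $2$, and
\[
 x(F)=\tfrac12\sum_v(\deg v-2)\ge\tfrac12|\supp A(F)|.
\]
Moreover, $v(F)\le(d+1)|\supp A(F)|$.

(3) Let $J$ consist of the edges of $F'$ outside $F$. Each vertex of $F'$ outside $F$ has degree at least $2$ in $J$. Some edge of $J$ has an end moved by $A(F')$, and this end either lies in $F$ or has degree $d\ge3$ in $J$. Hence, $2e(J)>2(v(F')-v(F))$.
\end{proof}

\subsection{Comparing the optimal germs}
Let $g_n$ be the number of labelled $d$-regular graphs of order $n$, where $dn$ is even. For a germ $F$, define the positive rational number
\[
 c_F:=\frac1{d^{\,e(F)}\,|\Aut(F)|}\prod_{v\in V(F)}\frac{d!}{(d-\deg v)!}.
\]

\begin{lemma}\label{lem:copies}
The expected number of copies of a germ $F$ in a random labelled $d$-regular graph $\Gamma$ of order $n$ is $(c_F+o(1))n^{-x(F)}$. If $F$ is open, then disconnected graphs contribute only $o(n^{-x(F)})$ to this expectation.
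\end{lemma}
\begin{proof}
There are $(1+o(1))n^{v(F)}/|\Aut(F)|$ copies of $F$ in $K_n$. No two vertices of degree less than $d$ are adjacent in $F$. So the remaining edges of $\Gamma$ form an arbitrary graph with the residual degrees. After we discard the vertices of residual degree zero, these degrees are almost regular. Theorem~\ref{thm:BC} gives the first claim.

By Lemma~\ref{lem:random}(2), the remaining graph is a.a.s.\ connected. If $F$ is open, then every component of $F$ meets it.
\end{proof}

The following stronger version of Theorem~\ref{thm:regular} also identifies the limit.

\begin{theorem}\label{thm:germs}
Let $\cC=\cR^d$ and let $\cF$ be the set of germs $F$, up to isomorphism, such that $G$ embeds into $A(F)$. Alternatively, let $\cC=\cR^{d,\mathrm{conn}}$ and let $\cF$ be the set of open germs with this property. Suppose that $\cF\ne\emptyset$, and let $\cF_0$ be the finite set of its members of least excess $x_0$. Then
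\[
 |\cC_n(G)|\sim\frac{g_n}{n!}\,n^{-x_0}\sum_{F\in\cF_0}c_F|A(F)|,
 \qquad
 a_n(\cC,G)\longrightarrow
 \frac{\sum_{F\in\cF_0,\ A(F)\cong G}\,c_F|A(F)|}{\sum_{F\in\cF_0}c_F|A(F)|}.
\]
\end{theorem}
\begin{proof}
Let $\Gamma$ be a random labelled $d$-regular graph of order $n$. The number of isomorphism classes with a property $P$ is $(g_n/n!)\,\E[|\Aut(\Gamma)|\mathbf 1_P]$. Choose $s$ with $s/16>x_0+v(F)$ for all $F\in\cF_0$. By Corollary~\ref{cor:tail}, the graphs with $|\supp\Aut(\Gamma)|\ge s$ contribute $o(n^{-x_0})$ to this expectation.

For all other graphs, $F(\Gamma)$ belongs to a finite list of germs. If $\Gamma\in\cC$ admits $G$ and $n$ is large, then $F(\Gamma)\in\cF$. By Lemma~\ref{lem:copies}, the germs in the list with excess greater than $x_0$ contribute $O(n^{-x_0-1})$.

Now let $F\in\cF_0$. Each copy of $F$ in $\Gamma$ equals $F(\Gamma)$ or is properly contained in it. We claim that the expected number of copies of the second kind is $o(n^{-x_0})$. The graphs with support at least $s$ contribute $O(n^{v(F)-s/16})$. In any other graph with such a copy, $F(\Gamma)$ has excess greater than $x_0$ by Lemma~\ref{lem:germs}(3), and contains boundedly many copies of $F$. This proves the claim. Therefore,
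\[
 \Pr(\Gamma\in\cC\text{ and }F(\Gamma)\cong F)=(c_F+o(1))n^{-x_0}.
\]
On this event $\Aut(\Gamma)\cong A(F)$, and both formulas follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
It remains to check that $\cF\neq\emptyset$. The disjoint union of $|G|$ copies of $K_{d+1}$ is a germ $F$ with $\Sym(G)\le A(F)$.

A group of order $2^m\ge2$ embeds into a Sylow $2$-subgroup of $\Sym(2^m)$, which is the automorphism group of the rooted binary tree of height $m$. Identify each leaf of this tree with the vertex of degree two in its own copy of $K_4$ with one subdivided edge. This gives a suitable open germ for $d=3$. For the trivial group, take the empty germ.
\end{proof}

\begin{example}
For $d=3$, the germs of excess one are $K_{2,3}$ and $K_4$ minus an edge. Both are open, and both have $A(F)\cong C_2$. So almost every cubic graph that admits $C_2$ has exactly two automorphisms.
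\end{example}

\section{Non-convergence}\label{sect:nonconv}
We now prove Theorem~\ref{thm:nonconv}. We split a graph with an action of $G_p$ into a large part and a small part, find the optimal small parts, and show that all others are negligible. We then determine the full automorphism groups.

\subsection{The group and its stabilizers}
Fix $p$ and write $G=G_p$, $T_3=\F_9\times\{0\}$ and $T_p=\{0\}\times\F_p$. The natural map $\Z[i]\to T$ is onto. Its kernel is generated by $3\pi$, where $\pi$ is a Gaussian prime of norm $p$, and it does not contain $3\bar\pi$.

For $u\in\{-1,\pm i\}$, the element $u-1$ is invertible in $T$. Hence, the stabilizers $H_x$ of the points $x\in T$ are cyclic of order $4$ and intersect pairwise trivially. They are the Sylow $2$-subgroups of $G$. The involutions of $G$ are the maps $y\mapsto a-y$.

The group $T_3$ has four subgroups of order $3$, which we call \emph{lines}. They form two pairs $\{L,iL\}$, and multiplication by $1+i$ exchanges these pairs. A \emph{net} is the set of all $6p$ cosets in $T$ of the two lines in one pair. So there are exactly two nets.

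A \emph{$G$-graph} is a connected cubic graph with a faithful action of $G$. Every connected cubic graph that admits $G$ underlies a $G$-graph.

\begin{lemma}\label{lem:stab}
In a $G$-graph, arc stabilizers are $2$-groups. Vertex stabilizers have order $1$, $2$, $3$, $4$ or $6$, so vertex orbits have size $36p$, $18p$, $12p$, $9p$ or $6p$. A vertex stabilizer of order $3$ or $6$ is transitive on the neighbours of the vertex.
\end{lemma}
\begin{proof}
An element of odd order that fixes an arc fixes all neighbours of both ends. By connectivity, it is the identity. So arc stabilizers are $2$-groups. They have index at most $3$ in vertex stabilizers, which gives the last claim and shows that the order of a vertex stabilizer divides $12$. A subgroup of order $12$ would meet the translation group in a line $L$ with $iL=L$, and there is no such line.
\end{proof}

In particular, the order $n$ of a $G$-graph is divisible by $3p$, and hence by $6p$, since it is even. From now on, let
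\[
 n\equiv6pj\pmod{18p}\quad\text{with } j\in\{0,1,2\},\qquad
 z_0:=18p+6pj,\qquad M_0:=\frac{n-z_0}{9p}.
\]
Note that $M_0$ is an even integer.

\subsection{Coloured copies}
A vertex with stabilizer $H_x$ is said to have \emph{colour} $x$. It is a \emph{bulk vertex} if $H_x$ fixes all its neighbours. It is a \emph{port} if it is not a bulk vertex but has a bulk neighbour. Let $Z$ be the set of vertices that are neither bulk vertices nor ports, and put $z:=|Z|$.

By Lemma~\ref{lem:stab}, all neighbours of a bulk vertex of colour $x$ have colour $x$. So a port of colour $x$ has exactly one bulk neighbour, and $H_x$ exchanges its other two neighbours. These two lie in $Z$: they do not have colour $x$, and an arc between different colours has trivial stabilizer, whereas these two arcs have a stabilizer of order $2$.

Let $X_x$ be the graph formed by the edges at the bulk vertices of colour $x$. Its leaves are the ports of colour $x$, and its other vertices have degree $3$. Let $Y$ be the subgraph induced by $Z$ and the ports. The translations permute the graphs $X_x$ regularly, and $H_0$ acts trivially on $X:=X_0$. Thus, the $G$-graph is determined by $Y$ with its action and by the graph $X$, whose leaves are labelled by the orbits of ports.

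All degrees in $X$ are odd, so $M:=v(X)$ is even. We obtain
\begin{equation}\label{eq:congruence}
 n=9pM+z,\qquad\text{and hence}\qquad z\equiv6pj\pmod{18p}.
\end{equation}

We next count the possible graphs $X$. Let $u(M,b)$ be the number of graphs of order $M$ that have $b$ labelled, pairwise non-adjacent leaves and $M-b$ vertices of degree $3$, up to isomorphisms that preserve the labels. Call such a graph \emph{good} if
\begin{itemize}
\item it is connected;
\item it is asymmetric, even when the labels are ignored; and
\item every subgraph with at most $57p$ vertices has at most as many edges as it has vertices that are not leaves of the whole graph.
\end{itemize}
For even $M\ge0$ put $U(M):=(3M-1)!!/(6^MM!)$.

\begin{lemma}\label{lem:bulk}
Let $M$ range over the non-negative even integers.
\begin{enumerate}
\item For fixed $b$ we have $u(M,b)\sim e^{-2}2^bU(M)$, and almost all of the graphs counted are good.
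\item For all $b$ and $M$ we have $u(M,b)\le C(M+1)2^bU(M)$.
\item For $M\le M_0$ we have $U(M)\le(C/M_0)^{(M_0-M)/2}\,U(M_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Label all vertices. By Lemma~\ref{lem:random} and Corollary~\ref{cor:tail}, a random graph with these degrees is a.a.s.\ good. Here the third condition holds because a bounded subgraph with $v$ non-leaves and more than $v$ edges occurs $O(1/M)$ times in expectation. By Corollary~\ref{cor:tail}, the graphs with symmetries remain negligible when we pass to isomorphism classes. So Theorem~\ref{thm:BC} gives
\[
 u(M,b)\sim e^{-2}\frac{(3M-2b-1)!!}{6^{M-b}(M-b)!}\sim e^{-2}2^bU(M).
\]

(2) For $b\le2$ use (1). For $b\ge3$, add a cycle through the leaves in the order of their labels. This gives a cubic graph of order $M$ with a rooted, oriented cycle of length $b$, from which the original graph can be read off. A cubic graph has at most $M2^b$ such cycles, so $u(M,b)\le M2^bu(M,0)$.

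(3) For $M\ge2$ we have $U(M)/U(M-2)=(3M-1)(3M-5)/(12M)\ge M/10$. The geometric mean of any number of the largest terms of $2,4,\dots,M_0$ is at least $M_0/3$.
\end{proof}

\subsection{Optimal frames}
By~\eqref{eq:congruence} and Lemma~\ref{lem:bulk}(3), we should make $z$ as small as possible. The following graphs will be the optimal choices for $Y$.

\begin{definition}\label{def:frame}
A \emph{frame} is a tuple $\Phi=(a;\cL_1,\dots,\cL_j)$, where $0\ne a\in T$ and each $\cL_k$ is a net. The graph $Y(\Phi)$ has the following vertices:
\begin{itemize}
\item ports $(x,k)$, for $x\in T$ and $0\le k\le j$;
\item vertices $w_{x,u}=w_{x,-u}$, for $x\in T$ and $u\in\{\pm1,\pm i\}$;
\item for each $k\ge1$, one vertex for each coset in $\cL_k$.
\end{itemize}
We join $w_{x,u}$ to $(x,0)$ and to $w_{x+ua,u}$ and $w_{x-ua,u}$. For $k\ge1$, we join $(x,k)$ to the two cosets in $\cL_k$ that contain $x$. The frame is \emph{admissible} if $a$ is invertible, or if $j\ge1$ and $a\in T_p$.
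\end{definition}

Let $X$ be a graph with leaves labelled $0,\dots,j$ and all other degrees equal to $3$. Let $\Gamma(\Phi,X)$ be obtained from $Y(\Phi)$ by adding a copy $X_x$ of $X$ for each $x\in T$, and identifying its leaf $k$ with $(x,k)$. This is a cubic graph of order $9p\,v(X)+z_0$, and $G$ acts faithfully on it in the natural way.

If $\Gamma(\Phi,X)$ is connected, then $a$, $ia$ and the lines of the nets generate the additive group $T$. They generate an ideal, so this condition says precisely that $\Phi$ is admissible. Conversely, if $\Phi$ is admissible and $X$ is connected, then $\Gamma(\Phi,X)$ is connected.

\begin{lemma}\label{lem:optimal}
Every $G$-graph of order $n>24p$ has $z\ge z_0$. If $z=z_0$, then it is of the form $\Gamma(\Phi,X)$ for an admissible frame $\Phi$.
\end{lemma}
\begin{proof}
Suppose that the stabilizer of a vertex $v$ has even order. By Lemma~\ref{lem:stab}, the fixed points in $T$ of its involutions lie in a single coset of $T_3$, which we call the \emph{level} of $v$. The two ends of an arc with non-trivial stabilizer have the same level. Translation by $x$ adds $x$ to all levels, so the level is not constant. Since the graph is connected, some arc has trivial stabilizer. We call such arcs \emph{free}.

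The ends of a free arc have stabilizers of order at most $3$. If both had order $3$, then their orbits would form a union of components, and $n\le24p$. So some free arc leaves an orbit $W\subseteq Z$ of size $18p$ or $36p$. Together with~\eqref{eq:congruence}, this gives $z\ge z_0$.

Now suppose that $z=z_0\le30p$. Then $|W|=18p$, and the stabilizer of a vertex of $W$ exchanges two neighbours and fixes the third. So the arcs leaving $W$ form two orbits, one of them free. The set $Z\setminus W$ has $6pj$ vertices. It consists of $j$ orbits of size $6p$, or of a single orbit $W'$ of size $12p$.

We first exclude the second case. All arcs leaving $W'$ are free, so they end in $W$. Hence, all free arcs join $W$ and $W'$. The three neighbours of a vertex of $W'$ are permuted transitively by a subgroup of $T_3$, so they have the same level. Assigning this level to the vertex makes the level constant along all edges, a contradiction.

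Thus, all free arcs lie inside $W$, and exactly one orbit of non-free arcs leaves each orbit in $Z$. If such an arc ended in $Z$, then the orbits of its ends would form a union of components with at most $24p$ vertices. So all these arcs end in ports. Only one orbit of arcs of $Y$ leaves each orbit of ports. Hence, there are $j+1$ orbits of ports, one for each orbit in $Z$. Write $(x,k)$ for the port of colour $x$ in the $k$th of them, where $k=0$ belongs to $W$.

Let $w\in W$ be a neighbour of $(0,0)$. Its stabilizer is $\{y\mapsto\pm y\}$. Let $w_{x,u}$ be its image under $y\mapsto uy+x$. The free arcs form a single orbit, so a free arc leaving $w$ is reversed by some $g\in G$. Since $g^2$ fixes that arc, $g$ is an involution $y\mapsto a-y$. Thus, $w$ is adjacent to $w_{a,1}$, and $a\ne0$. This determines all edges at $W$, and they are as in Definition~\ref{def:frame}.

Finally, for $k\ge1$, a neighbour of $(0,k)$ in $Z$ has stabilizer $\{y\mapsto\pm y+x\mid x\in L\}$ for a line $L$. Its neighbours are the ports $(x,k)$ with $x\in L$, and its orbit corresponds to the net of $\{L,iL\}$. So $Y=Y(\Phi)$ for a frame $\Phi$, which is admissible by connectivity.
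\end{proof}

\subsection{Concentration on optimal frames}
\begin{proposition}\label{prop:concentration}
Up to isomorphism, there are $o(U(M_0))$ $G$-graphs of order $n$ with $z>z_0$.
\end{proposition}
\begin{proof}
Fix $z$. Every port has a neighbour in $Z$. So the number $b$ of orbits of ports is at most $z$, and $Y$ has $q\le2z$ vertex orbits. We first bound the number of choices for $Y$ with its action.

Let $\bar Y$ be the multigraph whose vertices are the vertex orbits of $Y$, and whose edges are the orbits of those edges that are not reversed by any element of $G$. Choose a representative of each vertex orbit. To recover $Y$ from $\bar Y$, it suffices to record the stabilizers of the representatives and, for each edge orbit, an element $g$ such that it contains an edge $\{v,gv'\}$ with representatives $v,v'$. Including the reversed edge orbits, this leaves at most $C^q$ possibilities.

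All degrees in $\bar Y$ are at most $3$. Degree $3$ requires that the vertex stabilizer fixes all three neighbours. Since $Y$ has no bulk vertices, such an orbit lies in $Z$ and has size at least $18p$. So $\bar Y$ has $r\le z/(18p)$ vertices of degree $3$.

A component of $\bar Y$ with $q'$ vertices, $r'$ of them of degree $3$, has at most $1+r'/2$ edges outside a spanning tree. It is specified by a plane tree, the number of further edge ends at each vertex, and a pairing of these ends. The first two have at most $16^{q'}$ choices, and the pairing then has at most $(3q')^{1+r'/2}\le3^{q'}(3q)^{r'/2}$ choices. There are at most $2^q$ choices for the component sizes. Altogether, the number of choices for $Y$ is at most $C^zn^{z/(36p)}$.

We have $M_0-M=(z-z_0)/(9p)$. By Lemma~\ref{lem:bulk}(2) and~(3), the number of $G$-graphs with the given $z$ is therefore at most
\[
 C^zn^{z/(36p)}\cdot n\cdot n^{-(z-z_0)/(18p)}\,U(M_0)
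 \le n^3\bigl(Cn^{-1/(36p)}\bigr)^z\,U(M_0).
\]
The sum over $z>144p$ is $o(U(M_0))$. For $z_0<z\le144p$ there are only boundedly many choices for $Y$, and $M\le M_0-2$. By Lemma~\ref{lem:bulk}(1) and~(3), these values contribute $O(U(M_0)/n)$.
\end{proof}

\subsection{Symmetries of frames}
An \emph{isomorphism of frames} $\Phi\to\Phi'$ is a graph isomorphism $Y(\Phi)\to Y(\Phi')$ that maps each port $(x,k)$ to $(\varphi(x),k)$, for some permutation $\varphi$ of $T$.

The four elements $\pm a,\pm ia$ are distinct, so we may identify $w_{x,u}$ with the point $x$ together with the pair $\{x\pm ua\}$. It follows that an isomorphism is determined by $\varphi$, and that a permutation $\varphi$ occurs if and only if
\begin{enumerate}
\item[(F1)] for every $x$, it maps the pairs $\{x\pm a\}$ and $\{x\pm ia\}$ onto the pairs $\{\varphi(x)\pm a'\}$ and $\{\varphi(x)\pm ia'\}$, in some order; and
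\item[(F2)] it maps $\cL_k$ onto $\cL'_k$ for every $k$.
\end{enumerate}
By (F1), $\varphi$ is an isomorphism between the Cayley graphs of $T$ with connection sets $\{\pm a,\pm ia\}$ and $\{\pm a',\pm ia'\}$. The first of these is connected if and only if $a$ is invertible. So invertibility of $a$ is an isomorphism invariant.

\begin{lemma}\label{lem:frames}
There are $2^j$ isomorphism classes of frames with $a$ invertible, and each has automorphism group $G$. For $j\ge1$ there are $2^{j-1}$ further classes of admissible frames, and each has $8|G|$ automorphisms.
\end{lemma}
\begin{proof}
Multiplication by an invertible element of $T$ permutes the nets and gives isomorphisms of frames. So if $a$ is invertible, we may assume that $a=1$, which leaves $2^j$ frames. Let $\varphi$ be an isomorphism between two of them. After composing with an element of $G$, we may assume that $\varphi$ fixes $0$ and $1$. Then $\varphi(i)=\epsilon i$ with $\epsilon=\pm1$, by (F1).

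In the Cayley graph, $x+1$ and $x\pm i$ have only the common neighbours $x$ and $x+1\pm i$. Indeed, this is true in $\Z[i]$, and the non-zero elements of the kernel of $\Z[i]\to T$ have absolute value at least $\sqrt{45}>2+\sqrt2$. Suppose that
\begin{equation}\label{eq:local}
 \varphi(x+1)=\varphi(x)+1\qquad\text{and}\qquad\varphi(x+i)=\varphi(x)+\epsilon i.
\end{equation}
Then $\varphi(x+1+i)=\varphi(x)+1+\epsilon i$ by the statement about common neighbours. Also, $\varphi(x+2)=\varphi(x)+2$ and $\varphi(x+2i)=\varphi(x)+2\epsilon i$ by (F1). So~\eqref{eq:local} also holds at $x+1$ and at $x+i$, and hence on all of $T$. Thus, $\varphi(s+ti)=s+\epsilon ti$ for all integers $s,t$. In $T$ we have $3\pi=0$ and $3\bar\pi\ne0$, so $\epsilon=1$ and $\varphi$ is the identity. This proves the first statement.

Now let $j\ge1$ and $a\in T_p$. We may assume that $a=(0,1)$. An isomorphism $\varphi$ between two such frames permutes the cosets of $T_p$ by (F1), and the cosets of $T_3$ by (F2). So $\varphi=\varphi_3\times\varphi_p$, for permutations of $\F_9$ and $\F_p$.

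Condition (F1) forces $\varphi_p(x+1)-\varphi_p(x)=\varphi_p(x)-\varphi_p(x-1)\in\{\pm1,\pm i\}$. Hence, it holds exactly for the $4p$ affine maps with multiplier in $\{\pm1,\pm i\}$.

On $\F_9$, the two nets are the sets of triangles of two complementary copies of the $3\times3$ rook's graph. So a permutation that maps one net to a net either preserves both nets or exchanges them. The permutations of the first kind form the group $S_3\wr S_2$ of order $72$, and multiplication by $1+i$ is of the second kind. Thus, the frames are classified by $(\cL_1,\dots,\cL_j)$ up to exchanging the two nets, and each has $72\cdot4p=8|G|$ automorphisms.
\end{proof}

\subsection{Removing the colouring}
So far, the colours and the subgraph $Y$ were defined in terms of the action of $G$. If $X$ is good, then they can be recovered from the graph alone.

\begin{lemma}\label{lem:recovery}
Let $\Phi,\Phi'$ be admissible frames, and let $X,X'$ be good graphs with leaves $0,\dots,j$. Then the isomorphisms $\Gamma(\Phi,X)\to\Gamma(\Phi',X')$ correspond bijectively to the pairs consisting of
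\begin{itemize}
\item an isomorphism $X\to X'$ that maps leaf $k$ to leaf $\tau(k)$, for some permutation $\tau$ with $\tau(0)=0$; and
\item an isomorphism of frames $\Phi\to(a';\cL'_{\tau(1)},\dots,\cL'_{\tau(j)})$.
\end{itemize}
In particular, $\Aut(\Gamma(\Phi,X))\cong\Aut(\Phi)$.
\end{lemma}
\begin{proof}
Call a subgraph \emph{dense} if it is connected and has at most $57p$ vertices, minimum degree at least $2$, and more edges than vertices. We claim that $Y(\Phi)$ is the union of the dense subgraphs of $\Gamma(\Phi,X)$.

The graph $Y(\Phi)$ has $z_0+9p(j+1)\le57p$ vertices, and each of its components is dense. Conversely, suppose that a dense subgraph $K$ contains a non-leaf of some $X_x$. Let $J$ be formed by the edges of $K$ in $X_x$, and let $v$ be the number of non-leaves of $X_x$ in $J$. Each of them has degree at least $2$ in $J$. If $J$ contains a leaf of $X_x$, then $2e(J)>2v$. Otherwise $J=K$, and again $e(J)>v$. This contradicts the goodness of $X$ and proves the claim.

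So every isomorphism maps $Y(\Phi)$ onto $Y(\Phi')$. Deleting the edges of $Y(\Phi)$ leaves isolated vertices and the connected graphs $X_x$. Hence, the isomorphism maps each $X_x$ onto some $X'_{\varphi(x)}$. Since $X$ is asymmetric, all these restrictions give the same isomorphism $X\to X'$. It preserves the label $0$, because the ports $(x,0)$ are the only ports whose neighbours in $Y(\Phi)$ are adjacent to non-ports. This yields a pair as in the statement. Conversely, every such pair defines an isomorphism.

For the final claim, note that the only automorphism of $X$ is the identity.
\end{proof}

\subsection{Non-convergence for connected cubic graphs}
We now combine concentration with Lemma~\ref{lem:recovery} to obtain the asymptotic enumeration.

\begin{theorem}\label{thm:count}
Let $\cC=\cR^{3,\mathrm{conn}}$. As $n\to\infty$ with $n\equiv6pj\pmod{18p}$, we have
\[
 |\cC_n(G_p)|\sim\beta_je^{-2}U(M_0)
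 \quad\text{and}\quad
 |\{\Gamma\in\cC_n(G_p)\mid\Aut(\Gamma)\cong G_p\}|\sim\gamma_je^{-2}U(M_0),
\]
where $(\beta_0,\beta_1,\beta_2)=(2,12,24)$ and $(\gamma_0,\gamma_1,\gamma_2)=(2,8,16)$. Almost all remaining members of $\cC_n(G_p)$ for $j\ge1$ have exactly $8|G_p|$ automorphisms.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:optimal}, Proposition~\ref{prop:concentration} and Lemma~\ref{lem:bulk}(1), all but $o(U(M_0))$ members of $\cC_n(G)$ are of the form $\Gamma(\Phi,X)$, with $\Phi$ admissible and $X$ good of order $M_0$. Every graph of this form belongs to $\cC_n(G)$.

There are $(1+o(1))e^{-2}2^{j+1}U(M_0)$ good graphs $X$ with labelled leaves. By Lemma~\ref{lem:recovery}, the isomorphism classes of the graphs $\Gamma(\Phi,X)$ are the orbits of $\Sym(j)$ on the pairs consisting of a class of frames and a class of good graphs. This action is free, because $X$ is asymmetric.

By Lemma~\ref{lem:frames}, exactly $2^j$ classes of frames give the automorphism group $G$. For $j\ge1$, another $2^{j-1}$ classes give a group of order $8|G|$. Hence, $\gamma_j=2^j2^{j+1}/j!$, and we have $\beta_0=\gamma_0$ and $\beta_j=\frac32\gamma_j$ for $j\ge1$.
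\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonconv}]
Divisibility by $6p$ was noted after Lemma~\ref{lem:stab}. The other assertions follow from Theorem~\ref{thm:count}, since $\gamma_0/\beta_0=1$ and $\gamma_1/\beta_1=\gamma_2/\beta_2=2/3$.
\end{proof}

\begin{remark}\label{rem:labelled}
Counting labelled graphs gives each isomorphism class the weight $n!/|\Aut(\Gamma)|$. In both of our theorems the typical classes have automorphism groups of bounded order, so the exceptional classes remain negligible. In Theorem~\ref{thm:germs} the factors $|A(F)|$ disappear, and the limit is again rational. In Theorem~\ref{thm:nonconv} the two limits become $1$ and $2/(2+\frac18)=16/17$.
\end{remark}

\section{Concluding Remarks and Open Problems}
Theorem~\ref{thm:germs} shows that Cameron's theorem holds for regular graphs whenever the group can act on a bounded part of the graph. Theorem~\ref{thm:nonconv} shows that it can fail when connectivity rules this out. Our counterexamples are cubic, and their typical members have small edge cuts. We have not determined the behaviour of arbitrary groups on connected regular graphs.

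\begin{question}
Let $d\ge3$ and let $G$ be a finite group. Does $a_n(\cR^{d,\mathrm{conn}},G)$ converge along every residue class modulo $2|G|$ on which it is eventually defined? If so, are the limits always rational?
\end{question}

\begin{question}
Does Cameron's theorem fail for connected $d$-regular graphs for every $d\ge4$? Does it fail for $3$-connected cubic graphs?
\end{question}

\end{document}
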